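\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Closed Trapped Surfaces in Closed Universes of Arbitrary Topology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every closed manifold of dimension at least three is the Cauchy surface of a
future geodesically complete spacetime that obeys the strict null convergence
condition and contains a future closed trapped surface. In three space
dimensions this surface can be any Heegaard surface. A subgroup of the
fundamental group can be carried by a trapped surface in such a spacetime if
and only if it has finite index. If space admits positive Ricci curvature and
a minimal hypersurface, there are examples that also obey the strong and
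dominant energy conditions.
\end{abstract}

\section{Introduction}

Penrose's theorem \cite{pen65} deduces a singularity from a closed trapped
surface (`CTS'), the null convergence condition, and a non-compact Cauchy
surface. Ellis \cite{ell03} used de Sitter and emergent universes with $k=+1$
to show that the conclusion can fail when space is compact. These examples,
and the others known to us such as the Nariai universe, owe their regularity
to positive spatial curvature.

Later work suggests that this escape is open only to very special topologies.
Galloway and Ling \cite{gl18} proved (with time reversed) that a future null
complete four-dimensional universe obeying the null convergence condition must
have spherical space sections if a compact Cauchy surface contracts in all
directions. This has been extended to weaker contraction and to marginally
trapped surfaces \cite{gl24,lrss25}. Under the strong energy condition a CTS
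implies incompleteness in some direction of time \cite{hp70}, and in a
globally hyperbolic spacetime no generic condition is needed for this
\cite{mot26}. In the other direction, M\"uller \cite{mul21} found future
complete metrics obeying the null convergence condition in every spatially
compact, globally hyperbolic conformal class, but his theorem does not supply
trapped surfaces.

These results leave open whether a CTS in, say, a toroidal or hyperbolic
universe must be followed by a singularity. We show that it need not be,
whatever the topology, and we determine exactly which subgroups of the
fundamental group force a singularity when a CTS carries them. We work towards
the future. Reversing time gives the corresponding statements about past CTSs
and initial singularities.

\subsection{Closed Trapped Surfaces}

Everything is smooth, and spacetime has dimension $n+1$ with $n\geq3$. We put
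$m=n-1$ and write $\Sigma$ for a closed connected $n$-manifold. A
\emph{future CTS} is a closed, connected, embedded spacelike $m$-manifold $S$
whose expansion $\theta(K)$ is negative for every future null normal $K$. It
need not lie in a Cauchy surface. In a globally hyperbolic spacetime
$M\cong\mathbb R\times\Sigma$, we say that $S$ \emph{carries} the image of
$\pi_1(S)$ in $\pi_1(\Sigma)$. This subgroup is defined up to conjugacy.

Call a compact connected $n$-manifold $W$ \emph{thin} if it has a Morse
function $F\leq0$, with $\partial W=F^{-1}(0)$ a regular level, whose critical
points all have index at most $n-2$. A \emph{Heegaard hypersurface} is a
connected hypersurface $E\subset\Sigma$ that divides $\Sigma$ into two thin
manifolds $W_\pm$. For $n=3$ this is the usual notion of a Heegaard surface.

Every $\Sigma$ has one. Take a Morse function whose critical values are
ordered by index, and let $E$ be a level between those of index $1$ and those
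of index $2$. The lower side $W_-$ has handles of index at most $1$. The upper
side, turned upside down, has handles of index at most $n-2$. Since $\Sigma$
is built from a collar of $E$ by attaching handles of index at least $2$, the
level $E$ is connected and $\pi_1(E)\to\pi_1(\Sigma)$ is onto. We call this a
\emph{standard} Heegaard hypersurface. For it, $W_-$ has the homotopy type of
a graph.

\subsection{Energy Conditions}

The \emph{null convergence condition} is $\Ric(K,K)\geq0$ for all null $K$,
and the \emph{strong energy condition} is the same inequality for all
non-spacelike vectors. They are \emph{strict} if the inequality is strict for
non-zero vectors, and then the corresponding generic conditions hold. The
\emph{dominant energy condition} refers to the Einstein tensor, with no
cosmological constant split off.

\subsection{Focussing}

Penrose's theorem \cite{pen65,he73} says that a spacetime obeying the null
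convergence condition, with a non-compact Cauchy surface and a future CTS, is
future null geodesically incomplete. It is applied to closed universes by
passing to covers, as in \cite{gan75,gl18}. The following consequence is
standard.

\begin{proposition}\label{nec}
Let a spacetime with Cauchy surface $\Sigma$ obey the null convergence
condition. If it contains a future CTS carrying a subgroup $G$ of infinite
index, it is future null geodesically incomplete.
\end{proposition}

\begin{proof}
The CTS lifts to a CTS in the covering spacetime defined by $G$. The Cauchy
surface of that spacetime is an infinite cover of $\Sigma$, so it is not
compact. Apply Penrose's theorem and project the incomplete geodesic.
\end{proof}

\subsection{The Main Theorems}

\begin{theorem}\label{main}
Let $E$ be any Heegaard hypersurface of any closed connected manifold $\Sigma$
of dimension $n\geq3$. There is a Lorentzian metric on
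$(t_0,\infty)\times\Sigma$ such that
\begin{enumerate}
\item[(i)] each slice $\{t\}\times\Sigma$ is a spacelike Cauchy surface;
\item[(ii)] the strict null convergence condition holds;
\item[(iii)] all timelike and null geodesics are future complete;
\item[(iv)] $\{t_*\}\times E$ is a future CTS for some $t_*>t_0$.
\end{enumerate}
\end{theorem}

This leads to an exact converse of Proposition \ref{nec}.

\begin{theorem}\label{groups}
For every closed connected $\Sigma$ of dimension $n\geq3$ there is a spacetime
with properties (i)--(iii) in which the subgroups of $\pi_1(\Sigma)$ carried
by future CTSs are precisely those of finite index.
\end{theorem}

In the setting of positive curvature considered by Ellis, one need not give up
the strong energy condition.

\begin{theorem}\label{strong}
Let $(\Sigma,h)$ have positive Ricci curvature, and let $E$ be a closed
connected embedded minimal hypersurface. There is a metric on
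$(-1,\infty)\times\Sigma$ with properties (i) and (iii) which obeys the strict
strong energy condition and the dominant energy condition, and in which
$\{0\}\times E$ is a future CTS. Every slice has positive mean curvature, and
the metric equals $-dt^2+a(t)^2h$ for $t\geq1$.
\end{theorem}

Sections 2--5 prove Theorem \ref{main}. We reduce the null convergence
condition to a linear inequality, solve it separately on the two sides of $E$
and on a neck between them, and patch the solutions. Sections 6 and 7 prove
the other two theorems.

\section{Conformally Rescaled Models}

We look for a metric of the form
\begin{equation}\label{model}
g=\psi^{-2}\bar g,\qquad \bar g=-dt^2+h_t,\qquad \psi>0 .
\end{equation}
Here $h_t$ is a family of Riemannian metrics on $\Sigma$, defined for
$t\geq t_0$ and independent of $t$ for large $t$. Property (i) then holds. We
normalise the null vectors of $\bar g$ by $K(t)=1$.

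\subsection{Null Convergence as a Linear Inequality}

For any Lorentzian metric $\bar g$, function $\psi$ and null vector $K$, put
\begin{equation}\label{P}
P[\psi](K)=m\,\nabla^2\psi(K,K)+\psi\,\Ric(K,K),
\end{equation}
with the connection and curvature of $\bar g$. The conformal transformation
laws give
\begin{equation}\label{conf}
\Ric_g(K,K)=\frac{P[\psi](K)}{\psi},\qquad
\theta_g(K)=\theta_{\bar g}(K)-m\frac{K(\psi)}{\psi}.
\end{equation}
We call $\psi$ \emph{admissible} at a point if $P[\psi](K)>0$ for all null
$K\neq0$ there. This makes sense whatever the sign of $\psi$. By (\ref{conf})
and linearity, replacing $(\bar g,\psi)$ by $(\Omega^2\bar g,\Omega\psi)$ with
$\Omega>0$ multiplies $P[\psi]$ by $\Omega$, so it preserves admissibility.

\subsection{Patching Solutions}

We use a homogeneous form of the regularised maximum familiar from
plurisubharmonic functions \cite{ric68}. Fix a smooth convex function $\mu$
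with $\mu(s)=1$ for $s\leq1/2$ and $\mu(s)=s$ for $s\geq3/2$. Both $\mu'$ and
$\mu-s\mu'$ take values in $[0,1]$, and they never vanish together. For
$\psi>0$ define
\[
\psi\vee\chi=\psi\,\mu(\chi/\psi).
\]
This equals $\psi$ where $\chi\leq\psi/2$ and equals $\chi$ where
$\chi\geq3\psi/2$. It lies between $\max(\psi,\chi)$ and $\psi+\max(\chi,0)$.

\begin{lemma}\label{patch}
Let $\psi$ be positive and admissible everywhere. Let $\chi$ be smooth on a
closed region $D$ and admissible where it is positive, and suppose
$\chi<\psi/2$ on the frontier of $D$. Then $\psi\vee\chi$, extended by $\psi$
outside $D$, is smooth, positive and admissible everywhere.
\end{lemma}

\begin{proof}
It equals $\psi$ near the frontier, so it is smooth. With $s=\chi/\psi$ we
have $\psi\vee\chi=(\mu-s\mu')\psi+\mu'\chi$. Differentiating twice along a
geodesic with tangent $K$ gives
\[
P[\psi\vee\chi]=(\mu-s\mu')P[\psi]+\mu'P[\chi]+m\psi\mu''K(s)^2 .
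\]
Since $\chi>0$ wherever $\mu'>0$, the right side is positive.
\end{proof}

\subsection{Exponential Solutions}

We shall repeatedly use this elementary fact:
\begin{quote}
$(*)$ If $p\geq0$ and $q$ are continuous on a compact space, and $q>0$
wherever $p=0$, then there is $c>0$ with $\lambda p+q\geq c$ for all large
$\lambda$.
\end{quote}
The next lemma is the usual convexification of a pseudoconvex function
\cite{hor63}.

\begin{lemma}\label{exp}
Let $\bar g$ be as in (\ref{model}), and let $f$ be a function on
$[t_0,\infty)\times C$, with $C\subset\Sigma$ a compact region and $df$
independent of $t$. Suppose $\nabla^2f(K,K)>0$ for every null $K$ with
$K(f)=0$. Then for large $\lambda$ and any constant $b\geq0$, the function
$\chi=e^{\lambda f}-b$ is admissible wherever it is non-negative.
\end{lemma}

\begin{proof}
Where $0\leq\chi\leq e^{\lambda f}$ we have
\[
e^{-\lambda f}P[\chi](K)\geq
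m\lambda\bigl(\lambda K(f)^2+\nabla^2f(K,K)\bigr)-|\Ric(K,K)| .
\]
The right side is independent of $t$ for large $t$, so $(*)$ applies.
\end{proof}

Taking $f=-t$ shows that $e^{-\Lambda t}$ is admissible for large $\Lambda$.
This gives a rapidly expanding universe, in the spirit of \cite{mul21}. The
task is to modify it so that it contains a CTS, while keeping $\psi$ bounded.

\section{The Handlebodies}

On each side of $E$ we use a static solution that vanishes on the boundary.
This is the only step that needs the bound on the Morse index. The link
between that bound and mean convexity goes back to Lawson and Michelsohn
\cite{lm84} and Sha \cite{sha87}. Inequality (\ref{static}) below is a strict
form of the substatic condition (see \cite{bre13}).

\begin{lemma}\label{handle}
A thin manifold $W$ has a Riemannian metric $h_W$ and a function $\chi_W$,
positive in the interior and zero on $\partial W$, such that $\chi_W$ is
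admissible for $-dt^2+h_W$ on all of $\mathbb R\times W$. If
$h_W=dr^2+\gamma_r$, where $r$ is the distance from $\partial W$, then
$\partial_r\gamma_r$ is positive definite for small $r\geq0$.
\end{lemma}

\begin{proof}
Let $F$ be the Morse function of $W$. For a metric $h$ and an $h$-unit vector
$u$, put
\[
Q_h(u)=\Delta_hF-\nabla_h^2F(u,u).
\]
Choose a metric $h_0$ for which the Hessian of $F$ at each critical point has
only the eigenvalues $1$ and $-1/n$. At a critical point of index $k\leq n-2$
we then have $Q_{h_0}\geq n-k-1-k/n>0$.

Let $Z$ be the compact set of directions $u$ with $dF(u)^2=|\nabla F|^2$. It
consists of the directions parallel to $\nabla F$, together with all
directions at the critical points. For $h=e^{2AF}h_0$ and an $h_0$-unit vector
$u$ in $Z$, the conformal change of the Hessian gives
\[
Q_h(e^{-AF}u)=e^{-2AF}\bigl(Q_{h_0}(u)+mA|\nabla F|_{h_0}^2\bigr).
\]
By $(*)$ we can fix $A$ so that $Q_h>0$ on $Z$. From now on, spatial
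quantities refer to $h$.

Consider the static metric $g_*=-N^2dt^2+h$ with $N=e^{\lambda F}$. Its null
vectors are multiples of $K=T+u$, where $T=N^{-1}\partial_t$ and $|u|=1$. We
have
\begin{align}
\Ric_{g_*}(K,K)&=\Ric_h(u,u)+\frac{\Delta N-\nabla_h^2N(u,u)}{N}\nonumber\\
&=\Ric_h(u,u)+\lambda Q_h(u)+\lambda^2\bigl(|\nabla F|^2-dF(u)^2\bigr)
\geq c\lambda \label{static}
\end{align}
for some $c>0$ and all large $\lambda$, again by $(*)$. Since
$\nabla_TT=\lambda\nabla F$, the spacetime Hessian of $F$ on $K$ is
$\nabla_h^2F(u,u)-\lambda|\nabla F|^2$. So, for the background $g_*$,
\[
P[-F](K)\geq\lambda\bigl(m|\nabla F|^2+c|F|\bigr)-m\nabla_h^2F(u,u).
\]
The bracket is positive on all of $W$, because $0$ is a regular value of $F$.
Hence $-F$ is admissible for large $\lambda$. Rescaling by $\Omega=N^{-1}$, we
may take $h_W=N^{-2}h$ and $\chi_W=-F/N$.

Finally, let $X$ be an $h_W$-unit vector tangent to $\partial W$. Since
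$\chi_W$ vanishes there,
\[
0<P[\chi_W](\partial_t+X)=\frac m2\,(\partial_r\chi_W)\,
\partial_r\gamma_r(X,X).
\]
As $\partial_r\chi_W>0$ on $\partial W$, the last assertion follows.
\end{proof}

\section{The Neck}

By (\ref{conf}), we can trap $E$ by making $\psi$ increase with time there. We
need a local solution that does so and later becomes negative, so that it can
be patched away. This requires concavity in time. The room for it comes from a
decelerating expansion of the background in the direction normal to $E$.

\begin{lemma}\label{neck}
Let $\gamma$ be any Riemannian metric on $E$. There are $0<t_0<t_*<t_1$, numbers
$z_0,\eta\in(0,1)$, and a function $\phi(t)$ with
\[
\phi(t_*)>0,\qquad \phi'(t_*)>0,\qquad \phi(t_1)=-1,
\]
such that $\chi_N=\phi(t)+z^2$ is admissible, wherever it is non-negative, for
\begin{equation}\label{neckmetric}
\bar g=-dt^2+t_0t\,dz^2+(1+\eta z^2)\gamma
\quad\text{on }[t_0,t_1]\times[-z_0,z_0]\times E .
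\end{equation}
\end{lemma}

\begin{proof}
Put
\[
\epsilon=\frac1{40m},\qquad x=\ln(t/t_0)-1,\qquad \phi=1-\epsilon x^2 .
\]
Let $t_*$ and $t_1$ correspond to $x=-1/2$ and $x=\sqrt{2/\epsilon}$. The
three conditions on $\phi$ then hold. The ratio $t_1/t_0$ depends only on $m$,
so we can choose $t_0$ small enough that $\Ric_\gamma\geq-\gamma/(8t_1^2)$.

First take $\eta=0$, and write $a=\sqrt{t_0t}$. A normalised null vector has
the form $K=\partial_t+(\beta/a)\partial_z+X$, with $X$ tangent to $E$ and
$\beta^2+\gamma(X,X)=1$. Since $-\ddot a/a=1/(4t^2)$,
\[
\Ric(K,K)=\frac{1-\beta^2}{4t^2}+\Ric_\gamma(X,X)\geq\frac{1-\beta^2}{8t^2}.
\]
Also $\nabla^2t(K,K)=-\beta^2/(2t)$ and $\nabla^2z(K,K)=-\beta/(at)$. With
$y=\beta t/a$, this gives
\[
t^2\nabla^2\chi_N(K,K)=2\epsilon(x-1)+\epsilon x\beta^2+2y^2-2zy .
\]
Now $2y^2-2zy\geq y^2-z^2\geq\beta^2-z^2$, because $t\geq t_0$. Where
$\chi_N\geq0$ we have $\chi_N\geq\phi_+:=\max(\phi,0)$. Using
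$1/(8m)=5\epsilon$, we find there that
\[
\frac{t^2}{m}P[\chi_N](K)\geq
w(x)-z^2+\beta^2(1+\epsilon x-5\epsilon\phi_+)\geq w(x)-z^2,
\]
where $w(x)=2\epsilon(x-1)+5\epsilon\phi_+$. For $|x|\leq1$ we have
$w\geq\epsilon(1-5\epsilon)>0$, and $w$ is also positive for $x>1$. Choose
$z_0\in(0,1)$ with $z_0^2$ below the minimum of $w$ on
$[-1,\sqrt{2/\epsilon}\,]$.

Then $\chi_N$ is admissible on the compact set $\{\chi_N\geq0\}$. The
inequality is strict, so it persists for small $\eta>0$.
\end{proof}

\section{The Complete Universe}

We now assemble these pieces and prove Theorem \ref{main}.

\subsection{The Background}

Cut $\Sigma$ along $E$ and insert a cylinder, so that
\[
\Sigma=W_-\cup\bigl([-1,1]\times E\bigr)\cup W_+ ,
\]
with $E$ at $z=0$. Give $W_\pm$ the metrics of Lemma \ref{handle}, and write
$\chi_W$ for the function it provides on $W_-\cup W_+$. Continue the
coordinate $z$ into $W_\pm$ by $z=\pm(1+r)$. For some $\sigma>0$, the metrics
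on $1\leq|z|\leq1+\sigma$ then have the form $dz^2+\gamma_z$, with
$z\,\partial_z\gamma_z$ positive definite.

Choose a metric $\gamma$ on $E$ with $2\gamma<\gamma_{\pm1}$, and apply Lemma
\ref{neck} to it. Extend $\gamma_z$ smoothly to $|z|\leq1$ so that
\begin{equation}\label{mono}
\gamma_z=(1+\eta z^2)\gamma\ \text{ for }|z|\leq z_0,\qquad
z\,\partial_z\gamma_z>0\ \text{ for }z\neq0 .
\end{equation}
To do this on $[z_0,1]$, note that $\gamma_1-\gamma_{z_0}$ is positive
definite. Extend $\partial_z\gamma_z$ a short way inwards from each end, and
cut it off so quickly that the part of $\gamma_1-\gamma_{z_0}$ not accounted
for by its integral is still positive definite. Then add that part, multiplied
by a function of integral one which is positive on $(z_0,1)$ and flat at the
ends. The interval $[-1,-z_0]$ is treated in the same way.

Take a smooth function $a(t,z)>0$ which equals $\sqrt{t_0t}$ on
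$[t_0,t_1]\times[-z_0,z_0]$, and which equals $1$ near $|z|=1$ and for
$t\geq t_1+1$. Define
\[
h_t=h_{W_\pm}\ \text{ on }W_\pm,\qquad
h_t=a(t,z)^2dz^2+\gamma_z\ \text{ for }|z|\leq1 .
\]
The background $\bar g=-dt^2+h_t$ agrees with (\ref{neckmetric}) on the neck,
and it is static for $t\geq t_1+1$.

On the collar $z_0/2\leq|z|\leq1+\sigma$, put $a=1$ for $|z|\geq1$. A
normalised null vector with $K(z)=0$ is $\partial_t+X$ with $X$ tangent to
$E$, and by (\ref{mono})
\[
\nabla^2|z|\,(K,K)=\frac{z}{|z|}\,\frac{\partial_z\gamma_z(X,X)}{2a^2}>0 .
\]
By Lemma \ref{exp} we can therefore fix $\lambda$ so that
\[
\chi_C=e^{\lambda|z|}-e^{\lambda z_0/2}
\]
is admissible on the collar for all $t\geq t_0$. We also fix $\Lambda>0$ so
that $e^{-\Lambda t}$ is admissible everywhere.

\subsection{The Conformal Factor}

Choose positive constants $\epsilon_1,\epsilon_2,\epsilon_0$, in that order,
so small that
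\begin{align}
\epsilon_1\chi_C&<\tfrac12\chi_W &&\text{on }|z|=1+\sigma,\label{e1}\\
\epsilon_2\chi_N&<\tfrac12\epsilon_1\chi_C
&&\text{on }|z|=z_0,\ t_0\leq t\leq t_1,\label{e2}\\
\tfrac32\epsilon_0e^{-\Lambda t_*}&<\epsilon_2\phi(t_*).\label{e0}
\end{align}
This is possible because each right side is positive on the compact set
concerned. Now define
\[
\psi_0=\epsilon_0e^{-\Lambda t},\qquad
\psi_1=\psi_0\vee\chi_W,\qquad
\psi_2=\psi_1\vee\epsilon_1\chi_C,\qquad
\psi=\psi_2\vee\epsilon_2\chi_N ,
\]
each step being carried out on the domain of the function that is added.

Lemma \ref{patch} applies each time:
\begin{itemize}
\item $\chi_W$ vanishes on $\partial W_\pm$.
\item $\chi_C$ vanishes on $|z|=z_0/2$. On $|z|=1+\sigma$ we use (\ref{e1})
and $\psi_1\geq\chi_W$.
\item $\chi_N$ is negative on $t=t_1$. On $|z|=z_0$ we use (\ref{e2}) and
$\psi_2\geq\epsilon_1\chi_C$.
\end{itemize}
So $\psi$ is smooth, positive and admissible on $(t_0,\infty)\times\Sigma$,
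and $g=\psi^{-2}\bar g$ has properties (i) and (ii). Moreover $\psi$ is
bounded, since $\psi_0$ and the three added functions are bounded above.

\subsection{The Trapped Surface}

For $|z|<z_0/2$ we have $\psi_2=\psi_0$. By (\ref{e0}),
$\psi=\epsilon_2\chi_N$ near $\{t_*\}\times E$. The future null normals of
this surface are $K_\pm=\partial_t\pm a^{-1}\partial_z$. Their expansions for
$\bar g$ vanish, because $\gamma_z$ is independent of $t$ and
$\partial_z\gamma_z=0$ at $z=0$. Hence (\ref{conf}) gives
\[
\theta_g(K_\pm)=-m\,\frac{\phi'(t_*)}{\phi(t_*)}<0 ,
\]
which is (iv).

\subsection{Geodesic Completeness}

For $t>t_1+1$ the background is static and $\psi=\psi_2$. If $\chi$ is
independent of $t$, then
$\partial_t(\varphi\vee\chi)=(\mu-s\mu')\,\partial_t\varphi$, and this factor
lies in $[0,1]$. Applying this twice, and using $\psi\geq\psi_0$, we get
\[
-\Lambda\psi\leq\partial_t\psi\leq0 .
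\]

Take a future inextendible causal geodesic of $g$, with affine parameter $v$
and tangent $U$, where $g(U,U)=-\kappa$ and $\kappa\in\{0,1\}$. Since $\Sigma$
is compact, $t\to\infty$ along it. Its energy
$\mathcal E=-g(U,\partial_t)=\psi^{-2}dt/dv$ satisfies, for $t>t_1+1$,
\[
\frac{d\mathcal E}{dv}=-\tfrac12(\mathcal L_{\partial_t}g)(U,U)
=-\kappa\,\frac{\partial_t\psi}{\psi}\leq\Lambda .
\]
So $dt/dv=\psi^2\mathcal E$ grows at most linearly in $v$, and $t$ cannot
diverge at finite $v$. This gives (iii) and completes the proof of Theorem
\ref{main}. \qed

\section{The Topology of the Trapped Surfaces}

\subsection{Subgroups of Finite Index}

To prove Theorem \ref{groups}, apply Theorem \ref{main} to a standard Heegaard
hypersurface $E$. By Proposition \ref{nec}, no CTS in the resulting spacetime
carries a subgroup of infinite index.

Let $G$ have finite index $d$, let $p:\Sigma_G\to\Sigma$ be the corresponding
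cover, and put $S=p^{-1}(E)$. As $\pi_1(E)\to\pi_1(\Sigma)$ is onto, $S$ is
connected and $p$ maps $\pi_1(S)$ onto $G$. Thus $p:S\to\{t_*\}\times E$ is a
trapped immersion carrying $G$. It remains to separate its sheets, which we do
by braiding them in the normal plane (compare \cite{han78}).

A $d$-sheeted cover of a graph has a continuous map to $\mathbb R^2$ that is
injective on each fibre. Indeed, one can choose $d$ distinct points over each
vertex and join these choices along the edges, since the space of ordered
$d$-tuples of distinct points in the plane is connected. The side $W_-$ is
homotopy equivalent to a graph, so the cover over $W_-$ is a pull-back of such
a cover and has such a map too. Restrict it to $S$ and approximate it by a
smooth map $(w_1,w_2):S\to\mathbb R^2$. By compactness, a close enough
approximation is still injective on fibres.

In the coordinates $(t,z)$ around $\{t_*\}\times E$, define
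\[
\iota_\delta(y)=\bigl(t_*+\delta w_1(y),\ \delta w_2(y),\ p(y)\bigr).
\]
For small $\delta>0$ this is an injective immersion, hence an embedding. It
converges smoothly to the trapped immersion $\iota_0$ as $\delta\to0$. Being
spacelike and trapped is an open condition in $C^2$, so $\iota_\delta(S)$ is a
future CTS for small $\delta$. It is homotopic to $\iota_0$, so it carries
$G$. \qed

\subsection{Toroidal Universes}

For surfaces lying in a Cauchy surface we can often find the exact threshold
for the genus.

\begin{corollary}
Let $\Sigma$ be a closed orientable $3$-manifold. Consider spacetimes obeying
the null convergence condition in which a spacelike Cauchy surface $\Sigma$
contains an orientable future CTS of genus $k$. If $k<b_1(\Sigma)$, they are
all future null incomplete. If $k$ is at least the Heegaard genus of $\Sigma$,
there is a future complete one. In particular, on the $3$-torus such a surface
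forces a future singularity if and only if $k\leq2$.
\end{corollary}

\begin{proof}
Suppose the spacetime is future null complete, and call the surface $E$. By
Proposition \ref{nec}, $H_1(E;\mathbb Q)\to H_1(\Sigma;\mathbb Q)$ is onto.
Then $E$ separates, since otherwise intersection with $E$ would be a non-zero
functional vanishing on the image. So $E$ bounds a compact orientable
$3$-manifold $W$. By Poincar\'e duality, the kernel of
$H_1(E;\mathbb Q)\to H_1(W;\mathbb Q)$ has dimension $k$. Hence
$b_1(\Sigma)\leq k$.

Stabilisation gives Heegaard surfaces of every genus from the Heegaard genus
upwards, and Theorem \ref{main} applies to each. For the $3$-torus, $b_1$ and
the Heegaard genus both equal $3$.
\end{proof}

\section{Near the Einstein Static Universe}

Expanding Robertson--Walker models contain no future CTS \cite{bs11}. We prove
Theorem \ref{strong} by adding a brief pulse of shear to a slowly expanding
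model. The point is that the pulse changes the null expansions at first order,
but costs the strong energy condition only at second order.

Let $B$ be a smooth, trace-free, $h$-symmetric field of endomorphisms which
equals $n\,\nu\otimes\nu^\flat-I$ along $E$, where $\pm\nu$ is the unit
normal. Thus $B=-I$ on $TE$. Let $\zeta(t)$ have compact support in $(-1,1)$,
with $\zeta(0)=0$ and $\zeta'(0)=1$. Set
\[
g=-dt^2+a^2h_t,\qquad h_t=h\bigl(e^{4\epsilon\zeta B}\,\cdot\,,\cdot\bigr),
\qquad a=1+\epsilon t+A\epsilon^2(1-e^{-t}).
\]
We shall choose $A>0$ large, and then $\epsilon>0$ small.

The slices have shape operator $L=(\dot a/a)I+2\epsilon\zeta'B$, so their mean
curvature $n\dot a/a$ is positive. At $t=0$ the spatial metric is $h$ and $E$
is minimal. Both null expansions of $\{0\}\times E$ therefore equal
\[
\tr_EL=m(-\epsilon+A\epsilon^2)<0 .
\]

For spatial vectors $X$, the Gauss, Codazzi and Raychaudhuri equations give
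\begin{align*}
\Ric(\partial_t,\partial_t)&=-n\ddot a/a-4\epsilon^2\zeta'^2\tr B^2,\\
\Ric(\partial_t,X)&=2\epsilon\zeta'(\operatorname{div}_{h_t}B)(X),\\
\Ric(X,X)&=\Ric_{h_t}(X,X)+g\bigl((\partial_tL+(\tr L)L)X,X\bigr).
\end{align*}
For fixed $A$, both $\dot a$ and $a\ddot a$ tend to zero uniformly on $t>-1$
as $\epsilon\to0$. So the orthonormal components of $a^2\Ric$ converge
uniformly to those of the Ricci tensor of $-dt^2+h$.

That static metric has energy density $R_h/2$ and principal pressures
$r_i-R_h/2$, where the $r_i$ are the eigenvalues of $\Ric_h$ and $R_h$ is
their sum. Since $0<r_i<R_h$, it obeys the dominant energy condition strictly.
Hence so does $g$ for small $\epsilon$.

Next let $V=\partial_t+X$ with $|X|_g\leq1$. There are positive constants
$c,C,C'$ independent of $A$ such that, once $\epsilon$ is small,
\begin{align*}
a^2\Ric(V,V)&\geq naA\epsilon^2e^{-t}-C\epsilon^2\zeta'^2
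-C\epsilon|\zeta'||X|_g+c|X|_g^2\\
&\geq\epsilon^2\bigl(naAe^{-t}-C'\zeta'^2\bigr).
\end{align*}
As $\zeta'$ is supported in $(-1,1)$ and $a\geq1/2$, this is positive
everywhere if $A$ was chosen large enough. This is the strict strong energy
condition.

For $t\geq1$ we have $g=-dt^2+a^2h$. There a causal geodesic satisfies
$(dt/dv)^2=\kappa+J^2/a^2$ with $J$ constant. This is bounded, so the geodesic
is future complete. \qed

\medskip
For the round $3$-sphere, $E$ can be an equator or one of Lawson's minimal
surfaces of any genus \cite{law70}. After $t=1$ the universe is then exactly a
$k=+1$ Friedmann--Lema\^itre model with $\rho+3p>0$. The singularity demanded
by \cite{hp70,mot26} lies entirely to the past, although the surface is
trapped to the future.

\section{Conclusion}

Compactness of space allows a CTS to evade Penrose's conclusion in every
topology, and not only in the positively curved models of \cite{ell03}. Under
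the null convergence condition, the subgroup carried by a future CTS forces a
future singularity exactly when its index is infinite.

Two restrictions in Theorem \ref{main} are necessary. First, it fails for
$n=2$: a closed curve on a surface of positive genus carries a cyclic subgroup
of infinite index. Second, if $\pi_1(\Sigma)$ is infinite, completeness cannot
hold in both directions of time, by the following standard argument (compare
\cite{les18}). In the universal cover every point emits a future null ray.
Take rays from ever earlier points, and translate them to cross a fixed
compact part of a Cauchy surface. A limit is an inextendible achronal null
geodesic. If it were complete, the strict null convergence condition would
give it conjugate points \cite[Prop.~4.4.5]{he73}, which is impossible.

Some questions remain. Theorem \ref{main} gives only the energy condition of
Penrose's theorem, and we do not know whether the stronger conditions of
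Theorem \ref{strong} can be met in every topology. Our metrics are not claimed
to solve the equations of a particular matter model. Nor have we classified
the isotopy classes of surfaces that can be trapped within a slice. The
Heegaard condition is sufficient but not necessary, since any fixed closed
surface in $S^3$, however knotted, is trapped at early enough times in de
Sitter spacetime.

\end{document}
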